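\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\us}[1]{{}^*\!#1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ta}[2]{#1\langle U\rangle_{#2}}

\begin{document}

\title{Minimal fields, deformed constant fields and henselian rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete rank one valued field of characteristic $p$ and finite $p$-degree. The minimal fields of a valuation on $K(x)$ need not lie in its implicit constant field. We show that this can be remedied by a small deformation of the embedding of $K$. If the minimal fields have unbounded degree, then every finite extension of the completion of $K(x)$ is the completion of a rational function field over a deformed finite extension of $K$. The field $K$ need not be tame, perfect or defectless, so the theorem can be iterated to any transcendence degree. For the resulting class of valuations on function fields of arbitrary dimension, we eliminate ramification after completion and prove that the henselized valuation ring is a filtered colimit of smooth algebras.
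\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons for describing valuations on $K(x)$ is the problem of elimination of ramification. It asks for a transcendence basis of a valued function field over which the field is unramified, and in particular has no defect. Over a perfect ground field, local uniformization would provide such a basis.

In characteristic $p>0$, local uniformization is known for Abhyankar places \cite{KK1} and in dimension at most three \cite{CP}. In general it is known after a finite extension of the function field \cite{KK2}, which can be taken purely inseparable \cite{T3}. The role of the defect is analysed in \cite{CM}. (A general resolution theorem is announced in the preprint \cite{Ti}; we make no use of it.)

In relative dimension one, Kuhlmann \cite{K3} proved that an immediate function field $F$ over a tame field $K$ is henselian rational, that is, $F^h=K(u)^h$. Temkin \cite{T2,T3} obtained related uniformization theorems over algebraically closed and deeply ramified fields, and Ducros and Loeser \cite{DL} have recently revisited the tame case. These results cannot simply be iterated. Once a single variable has been adjoined, the base field is imperfect and usually has defect.

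We prove a rationality theorem which allows such base fields. Our starting point is Dutta's comparison \cite{D1,D2} between the minimal fields attached to minimal pairs \cite{APZ} and Kuhlmann's implicit constant field $\overline K\cap K(x)^h$ \cite{K1}. The implicit constant field lies in the henselized minimal field, and it can be strictly smaller in the presence of wild ramification. We recover the missing constants by allowing the copy of $K$ inside the completion of $K(x)$ to move.

We write valuations as real absolute values. An \textbf{analytic field} is a complete, nontrivially valued field $E$ of characteristic $p$ with $[E:E^p]<\infty$. The closure of $E(x_1,\dots,x_n)$ in a complete overfield is denoted by $E\{x_1,\dots,x_n\}$. For $x$ in a valued extension of $E$, set
\[
d_N(x,E):=\inf\{|x-a| \;:\; a\in\overline E,\ [E(a):E]\le N\}.
\]
We say that $x$ has \textbf{infinite degree} over $E$ if this sequence is not eventually constant, and \textbf{finite degree} otherwise. Infinite degree means that the minimal fields of the valuation transcendental approximations to $E(x)$ have unbounded degree. The definition also makes sense when $E$ is not complete, and by continuity of roots it is unaffected by completing $E$. A valuation algebraic element has infinite degree whenever the value group extension, the residue field extension or the implicit constant field is infinite (Remark \ref{rem:criteria}).

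Let $M|E$ be an extension of analytic fields. A subfield $E'\subseteq M$ is a \textbf{deformed finite extension} of $E$ if there are an embedding $\iota:E\to E'$ and a real number $\theta<1$ such that
\[
|\iota(a)-a|\le\theta|a|\quad\text{for all }a\in E,\qquad [E':\iota E]<\infty .
\]
Such an $\iota$ induces the identity on the value group and the residue field. The notion is transitive.

We call a subfield $k\subseteq E$ \textbf{rigid in} $M$ if it has a $p$-basis whose monomials, with exponents less than $p$, are valuation independent over $M^p$. Every perfect subfield is rigid. So is every trivially valued subfield over which the residue field of $M$ is separable.

In Sections \ref{sec:degree} and \ref{sec:deform} we study elements of infinite degree and construct deformations. In Section \ref{sec:main} we prove the following two results.

\begin{Theorem}\label{thm:one}
Let $E$ be an analytic field, let $x$ have infinite degree over $E$, and let $M$ be a finite extension of $E\{x\}$. Then
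\[
M=E'\{u\}
\]
for a deformed finite extension $E'$ of $E$ and an element $u$ of infinite degree over $E'$. The embedding $\iota$ can be chosen to fix any given subfield $k\subseteq E$ which is rigid in $M$.
\end{Theorem}

\begin{Theorem}\label{thm:tower}
Let $K$ be an analytic field. Assume that $x_i$ has infinite degree over $K\{x_1,\dots,x_{i-1}\}$ for $1\le i\le n$. Then every finite extension $M$ of $K\{x_1,\dots,x_n\}$ has the form
\[
M=K'\{u_1,\dots,u_n\},
\]
where $K'$ is a deformed finite extension of $K$ and $u_i$ has infinite degree over $K'\{u_1,\dots,u_{i-1}\}$. The deformation can be chosen to fix any given subfield of $K$ which is rigid in $M$.
\end{Theorem}

Section \ref{sec:ff} contains the application to function fields. An algebra is \textbf{ind-smooth} if it is a filtered colimit of smooth algebras.

\begin{Theorem}\label{thm:ff}
Let $k$ be a field of characteristic $p$ with $[k:k^p]<\infty$. Let $F|k$ be a function field of transcendence degree $d$, equipped with a rank one valuation which is trivial on $k$ and whose residue field is separable over $k$. Assume that $F$ is finite over $F_0(x_1,\dots,x_n)$, where
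\begin{itemize}
\item $F_0|k$ is nontrivially valued, and is Abhyankar or of transcendence degree at most three;
\item $x_i$ has infinite degree over $F_0(x_1,\dots,x_{i-1})$ for each $i$.
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item[(i)] The completion $\wh F$ is a finite unramified extension of $k\{y_1,\dots,y_d\}$ for some $y_i\in\wh F$. If $\wh F|F$ is separable, then the $y_i$ can be chosen in $F$, and $F$ lies in the absolute inertia field of $k(y_1,\dots,y_d)$.
\item[(ii)] The valuation ring of $F^h$ is ind-smooth over $k$.
\item[(iii)] If $k$ is large and is the residue field of $F$, then $k$ is existentially closed in $F$.
\end{enumerate}
\end{Theorem}

There is no restriction on $p$, on $d$, or on the defect of $F|F_0(x_1,\dots,x_n)$. Statement (ii) is the colimit form of local uniformization; we do not claim a smooth birational model of $F$ itself. Statement (iii) is hypothesis (R4) of \cite{ADF} for these valuations. For arbitrary rational places it is known after a finite extension of constants \cite{KK3}.

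Two further consequences are given in Section \ref{sec:other}, and examples in Section \ref{sec:examples}. We do not settle elimination of ramification for all valuations. By Corollary \ref{cor:minimal}, statements (i) and (ii) would hold without the assumptions on $F_0$ and the $x_i$ if the following question had a positive answer.

\begin{Question}
Do (i) and (ii) hold when every member of every transcendence basis of $F|k$ has finite degree over the field generated by the other members?
\end{Question}

Several of our tools come from elsewhere. Passing to an ultrapower and discarding infinitesimal values is a device used by Jahnke and Kartas \cite{JK}. Graded reduction is due to Temkin \cite{T1}. Simplifying an equation modulo the values of an additive polynomial goes back to Epp \cite{Ep} and is central to \cite{K3,T2}. Moving a $p$-basis is the classical way of changing the coefficient field of a complete local ring. The new step is to apply such a change to a valued base field, each time the degree of a minimal field jumps.

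\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic fields}
A family $e_1,\dots,e_n$ in a normed $E$-vector space is \textbf{$C$-orthogonal} if $\max_i|a_ie_i|\le C|\sum_i a_ie_i|$ for all $a_i\in E$. Over a complete field, a finite dimensional normed space has a $C$-orthogonal basis for every $C>1$ \cite[\S2.6]{BGR}.

If $E$ is analytic, then so are $E\{x\}$ and all finite extensions of $E$. An extension is \textbf{valuation algebraic} if its value group extension is torsion and its residue field extension is algebraic. For $x\notin\overline E$, the extension $E(x)|E$ is valuation algebraic if and only if $\dist(x,\overline E)$ is not attained \cite[Theorem 3.11]{K1}. In particular, elements of infinite degree generate valuation algebraic extensions.

\subsection{Ultrapowers and graded reduction}
Fix a nonprincipal ultrafilter on $\mathbb N$ and denote ultrapowers by $\us X$. An \textbf{internal} object is an ultraproduct of objects of the kind named, and \textbf{transfer} means \L o\'s's theorem. For example, an internal analytic field is an ultraproduct of analytic fields, and closures and infinite sums in it are formed factorwise.

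All internal analytic fields below are extensions, of ordinary finite degree, of isometric copies of ultrapowers of analytic fields. The only exceptions are the fields $E\{u\}$, to which we apply only Hensel's Lemma and Weierstrass preparation.

A hyperreal number is \textbf{limited} if it is bounded by a real number. It then has a standard part $\st$. For hyperreal $\alpha,\beta\ge0$ we write
\begin{itemize}
\item $\alpha\ll\beta$ if $\alpha\le\theta\beta$ for some real $\theta<1$;
\item $\alpha\lesssim\beta$ if $\alpha\le C\beta$ for all real $C>1$;
\item $\alpha\approx\beta$ if $\alpha\lesssim\beta\lesssim\alpha$.
\end{itemize}

The \textbf{reduction} of an internal field $E$ is
\[
\wt E:=\bigoplus_{s\in\mathbb R_{>0}}\wt E_s,\qquad \wt E_s:=\{a:|a|\lesssim s\}/\{a:|a|\ll s\}.
\]
We call $s$ the \textbf{size}. If $|a|\approx s$, then $\bar a$ denotes the class of $a$ in $\wt E_s$. For an ordinary field $E$, we write $\wt E$ for the reduction of $\us E$.

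The ring $\wt E$ is a graded field: its nonzero homogeneous elements are invertible. Bases, degrees, minimal polynomials, separability and $p$-bases behave as for fields, provided that only homogeneous elements and polynomials are used; see \cite[\S1]{T1}. We follow this convention throughout. The same construction with $\le$ and $<$, applied to an ordinary field $E$, gives its usual graded field $\gr E$.

The point of the reduction is that it has no defect.

\begin{Lemma}\label{lem:nodefect}
If $E'|E$ is an extension of internal analytic fields of degree $n\in\mathbb N$, then $[\wt{E'}:\wt E]=n$. Every lift of a basis of $\wt{E'}|\wt E$ is a $C$-orthogonal basis of $E'|E$ for some $C\approx1$.
\end{Lemma}

\begin{proof}
By transfer there is a $C$-orthogonal basis with $C\approx1$. Scale its members so that their absolute values are limited and not infinitesimal. Their classes then form a basis of $\wt{E'}$. Conversely, a family with linearly independent classes is $C$-orthogonal for every real $C>1$, so its optimal constant is $\approx1$.
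\end{proof}

This applies in particular to $E|E^q$ for a power $q$ of $p$. The reduction of $E^q$ is $\wt E^q$.

\begin{Lemma}\label{lem:bounded}
Let $E$ be an analytic field. An algebraic extension $\kappa|\wt E$ whose elements have bounded degree is finite.
\end{Lemma}

\begin{proof}
The field $\wt E_1$ has finite $p$-degree. The extension $\kappa_1|\wt E_1$ has finite separable degree and bounded inseparability exponent, hence is finite. The group of sizes of $\wt E$ is either cyclic or $\mathbb R_{>0}$. The group of sizes of $\kappa$ has bounded exponent over it, hence finite index.
\end{proof}

\subsection{Power series}
Let $E$ be an internal complete field and let $R$ be limited with $\rho:=\st R>0$. We denote by $\Ta ER$ the internal algebra of series $f=\sum f_iU^i$ with $|f_i|R^i\to0$, normed by $|f|_R:=\max_i|f_i|R^i$.

If $|f|_R\lesssim s$, then the \textbf{reduction of $f$ in size $s$} is the series in $\wt E[[U]]$ whose $i$-th coefficient, for $i\in\mathbb N$, is the class of $f_i$ in $\wt E_{s/\rho^i}$. We say that $f$ \textbf{has degree $d\in\mathbb N$ at $R$} if, for some real $s>0$,
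\[
|f|_R\approx|f_d|R^d\approx s\quad\text{and}\quad\max_{i>d}|f_i|R^i\ll s .
\]
Its reduction $\bar f$ in size $s$ is then a polynomial of degree $d$. By Weierstrass preparation and transfer, a zero $u$ of such an $f$ with $|u|\le R$ satisfies $[E(u):E]\le d$.

The next lemma is immediate from the inequality $|f_i|R'^i\le|f|_R(R'/R)^i$.

\begin{Lemma}\label{lem:shrink}
Assume that $|f|_R$ is limited and $0<\st R'<\st R$.
\begin{enumerate}
\item[(i)] If $|f|_{R'}$ is not infinitesimal, then $f$ has a degree at $R'$.
\item[(ii)] If $|f|_R\lesssim s$ and the reduction of $f$ in size $s$ has a nonzero term of degree $e$, then $f$ has degree at most $e$ at $R'$.
\end{enumerate}
\end{Lemma}

\subsection{Minimal extensions}
A nontrivial finite extension is \textbf{minimal} if it has no proper intermediate field. The following observation is due to Pop; see \cite{K2}.

\begin{Lemma}\label{lem:pop}
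Let $M|L$ be a minimal extension of analytic fields which is not tame. Then $M=L(y)$, where the minimal polynomial of $y$ is $P(Z)-g$ with $P$ additive and $g\in L$.
\end{Lemma}

\begin{proof}
If $M|L$ is inseparable, then it has degree $p$ and we take $P=Z^p$. Otherwise let $N$ be its normal closure, with Galois group $G$, and let $H$ be the subgroup fixing $M$. The action of $G$ on $G/H$ is faithful and primitive. The ramification group is a nontrivial normal $p$-subgroup, so $G$ has a nontrivial normal elementary abelian $p$-subgroup $V$. It acts simply transitively on $G/H$, whence $G=V\rtimes H$.

By the normal basis theorem, $N^V$ is a free $\mathbb F_p[H]$-module of infinite rank. Hence there is an $H$-equivariant embedding $\phi:V\to N^V$. The cocycle $vh\mapsto\phi(v)$ has the form $\sigma\mapsto\sigma y-y$ with $y\in N$. Then $M=L(y)$, and we take $P=\prod_{v\in V}(Z-\phi(v))$.
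\end{proof}

\section{Minimal fields and elements of infinite degree}\label{sec:degree}

For an extension $L|E$ of analytic fields, let $\kappa(L|E)$ be the algebraic closure of $\wt E$ in $\wt L$. We first show that it contains the reductions of the minimal fields, whether or not these fields lie in $L$.

\begin{Lemma}\label{lem:minimalfield}
Assume that $d_N(x,E)<d_{N-1}(x,E)$. Then $\kappa(E\{x\}|E)$ contains an extension of $\wt E$ of degree $N$. Each of its nonzero elements is the class of $f(x)$ for some $f\in\us E[X]$ of degree less than $N$ with limited coefficients.
\end{Lemma}

\begin{proof}
Choose $a$ of degree $N$ with $\theta:=|x-a|/d_{N-1}(x,E)<1$. If $f\in E[X]$ is nonzero of degree less than $N$, then each root $c$ of $f$ satisfies $|x-a|\le\theta|x-c|$. Hence $|f(x)-f(a)|\le\theta|f(x)|$.

By transfer this also holds over $\us E$. So the reduction of $E(a)$ consists of classes of elements $f(x)$. It has degree $N$ by Lemma \ref{lem:nodefect}. If $f(a)$ is limited, then so are the coefficients of $f$, because all norms on $E(a)$ are equivalent.
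\end{proof}

\begin{Proposition}\label{prop:intrinsic}
Let $L=E\{x\}$ be valuation algebraic over $E$. Then $x$ has infinite degree over $E$ if and only if $\kappa(L|E)$ is infinite over $\wt E$.
\end{Proposition}

\begin{proof}
One direction is Lemma \ref{lem:minimalfield}. For the other, assume that $d_N(x,E)=\dist(x,\overline E)$ for some $N$. By Lemma \ref{lem:nodefect} we may assume that $x\notin\overline E$, so this distance is not attained.

Given finitely many nonzero rational functions over $E$, we can therefore find $a$ of degree at most $N$ which is closer to $x$ than all their zeros and poles. Each of these functions has the same absolute value at $a$ as at $x$.

Take a nonzero $z\in\kappa(L|E)$ with minimal polynomial $h$. Lift $h$ to $H\in\us E[X]$, and lift $z$ to $f(x)$ with $f$ an internal rational function. Apply the preceding paragraph, by transfer, to $f$ and $H\circ f$. The class of $f(a)$ is then a root of $h$ in the reduction of $\us E(a)$. Hence $\deg h\le N$, and Lemma \ref{lem:bounded} applies.
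\end{proof}

\begin{Corollary}\label{cor:persist}
Let $E$, $x$ and $M$ be as in Theorem \ref{thm:one}. Let $E'\subseteq M$ be a deformed finite extension of $E$. If $v\in M$ and $M$ is finite over $E'\{v\}$, then $v$ has infinite degree over $E'$.
\end{Corollary}

\begin{proof}
The fields $E$ and $\iota E$ have the same reduction in $\wt M$. So $\wt{E'}|\wt E$ is finite and $\kappa(M|E')$ is infinite over $\wt{E'}$. Also $M|E'$ is valuation algebraic.

Put $L':=E'\{v\}$. The minimal polynomial over $\wt{L'}$ of an element of $\kappa(M|E')$ has degree at most $[M:L']$, and its coefficients lie in $\kappa(L'|E')$. By Lemma \ref{lem:bounded}, $\kappa(L'|E')$ must be infinite over $\wt{E'}$.
\end{proof}

\begin{Remark}\label{rem:criteria}
Let $L=E\{x\}$ be valuation algebraic over $E$. Valuation independent elements of $L|E$ have linearly independent classes in $\kappa(L|E)$. A finite subextension of $L|E$ contributes its full degree to $\kappa(L|E)$, by Lemma \ref{lem:nodefect}. This proves the three criteria for infinite degree stated in the introduction.
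\end{Remark}

\section{Deformed constant fields}\label{sec:deform}

In this section and the next we work inside an analytic field $M$ and its ultrapower. We fix a subfield $k$ which is rigid in $M$, together with a $p$-basis $T$ of $k$ as in the definition. All base fields contain $k$, and all deformations are required to fix $k$. Internal ones contain and fix $\us k$. By transfer, the classes of the elements of $T$ are $p$-independent in $\wt M$.

Let $E$ be an analytic field with a $p$-basis $b=b_1,b_2,\dots,b_m$, where $T\subseteq\{b_2,\dots,b_m\}$. There is a unique homomorphism
\[
E\longrightarrow E[[X]],\qquad a\longmapsto\sum_{j\ge0}D_j(a)X^j,
\]
with $D_0=\mathrm{id}$ which sends $b$ to $b(1+X)$ and fixes $b_2,\dots,b_m$. Indeed, modulo $X^{p^e}$ it must be the $E^{p^e}$-algebra homomorphism with these values. The same uniqueness shows that it fixes $k$.

\begin{Lemma}\label{lem:taylor}
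Assume that the monomials $b_1^{i_1}\cdots b_m^{i_m}$ with $0\le i_l<p$ are $C$-orthogonal over $E^p$. Then $|D_j(a)|\le C^{2j}|a|$. For $\xi\in M$ with $|\xi|<C^{-2}$, the formula
\[
\iota_\xi(a):=\sum_jD_j(a)\xi^j
\]
defines an embedding $E\to M$ with $|\iota_\xi(a)-a|\le C^2|\xi||a|$. If $(1+\xi)(1+\xi')=1$, then
\begin{equation}\label{eq:inverse}
a=\sum_j\iota_\xi(D_ja)\,\xi'^j\qquad\text{for all }a\in E.
\end{equation}
\end{Lemma}

\begin{proof}
By induction on $e$, the monomials with exponents less than $p^e$ are $C^{1+p+\dots+p^{e-1}}$-orthogonal over $E^{p^e}$. Let $p^{e-1}\le j<p^e$. The operator $D_j$ is $E^{p^e}$-linear and multiplies each of these monomials by a binomial coefficient. Since $1+p+\dots+p^{e-1}\le2j$, the bound follows. This gives the assertions on $\iota_\xi$.

We have the identity
\[
\sum_{i,j}D_i(D_ja)X^iY^j=\sum_lD_l(a)(X+Y+XY)^l .
\]
Indeed, both sides are homomorphisms which reduce to the identity and agree on the $p$-basis. Substituting $X=\xi$ and $Y=\xi'$ gives \eqref{eq:inverse}.
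\end{proof}

\begin{Corollary}\label{cor:move}
Let $L\subseteq M$ be an analytic field, and let $g\notin T$ belong to a $p$-basis of $L$ which contains $T$. For every $g'\in L$ sufficiently close to $g$, there is a $k$-automorphism $\alpha$ of $L$ which sends $g$ to $g'$, fixes the rest of the $p$-basis, and satisfies $|\alpha(a)-a|\le\frac12|a|$ for all $a$. Such a $p$-basis exists whenever $g\in M^p\setminus L^p$.
\end{Corollary}

\begin{proof}
Any basis of $L|L^p$ is $C$-orthogonal for some $C$. Take $\alpha=\iota_\xi$ with $\xi=g'/g-1$. It is surjective by successive approximation.

Since $T$ is $p$-independent in $M$, we have $L^p(T)\cap M^p=L^p$. This gives the last assertion.
\end{proof}

The next proposition turns an algebraic class into a constant.

\begin{Proposition}\label{prop:absorb}
Let $E\subseteq\us M$ be an internal analytic field. Let $u\in\us M$ have limited, non-infinitesimal absolute value. Assume that $\bar u$ is algebraic over $\wt E$, with minimal polynomial $\pi$.

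Then there are an internal deformed finite extension $E'$ of $E$, an element $u'$ with $|u'|\ll1$, a radius $R\approx1$ and an internal $k$-algebra homomorphism
\[
\Ta E{|u|}\longrightarrow\Ta{E'}R,\qquad f\longmapsto f^\natural,
\]
with the following properties.
\begin{enumerate}
\item[(i)] $E'\{u'\}=E\{u\}$ and $\wt{E'}=\wt E(\bar u)$.
\item[(ii)] $f^\natural(u')=f(u)$ and $|f^\natural|_R\le|f|_{|u|}$.
\item[(iii)] There is a homomorphism $\varepsilon:\wt E[U]\to\wt{E'}[[U]]$ which induces isomorphisms $\wt E[U]/(\pi^l)\cong\wt{E'}[[U]]/(U^l)$ for all $l$. If $f$ has a degree at $|u|$ and $|f|_{|u|}\approx s$, then the reduction of $f^\natural$ in size $s$ is $\varepsilon(\bar f)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $\pi(U)=h(U^r)$, where $h$ is separable and $r$ is a power of $p$. By Hensel's Lemma, a monic lift of $h$ has a root $b\in E\{u\}$ with $|b-u^r|\ll|b|$. Put $E_1:=E(b)$. Then $\wt{E_1}=\wt E(\bar b)$ by Lemma \ref{lem:nodefect}.

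If $r=1$, take $E':=E_1$, $u':=u/b-1$, $R:=1$ and $f^\natural:=f(b(1+U))$. All assertions are clear, since $\bar b$ is a simple root of $\pi$.

Now let $r>1$. The polynomial $U^r-\bar b$ is irreducible over $\wt{E_1}$. So $\bar b$ is a $p$-th power in $\wt M$ but not in $\wt{E_1}$. As in Corollary \ref{cor:move}, it follows that $\bar b$ and the classes of the elements of $T$ are $p$-independent in $\wt{E_1}$. Extend them to a $p$-basis of $\wt{E_1}$ and lift it. By Lemma \ref{lem:nodefect} we obtain a $p$-basis of $E_1$, containing $b$ and $T$, whose monomials are $C$-orthogonal for some $C>1$ with $C\approx1$.

The element $\xi:=u^r/b-1$ satisfies $|\xi|\ll1$, hence $C^2|\xi|\ll1$. Lemma \ref{lem:taylor} therefore yields an embedding $\iota:=\iota_\xi$ of $E_1$ into $E\{u\}$ with $\iota(b)=u^r$. Set
\[
E':=(\iota E_1)(u),\qquad u':=b/u^r-1,\qquad R:=C^{-3},
\]
\[
f^\natural:=\sum_{i,j}\iota(D_jf_i)\,u^i\,U^j .
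\]
The bound on $D_j$ gives convergence and the inequality in (ii). Formula \eqref{eq:inverse} gives $f^\natural(u')=f(u)$, and also $E\subseteq E'\{u'\}$. Moreover, $[E':\iota E]\le\deg\pi$ and $\wt{E'}\supseteq\wt E(\bar u)$. This proves (i) and (ii).

Define $\varepsilon$ on $\wt{E_1}[U]$ by $\varepsilon(U):=\bar u$ and $\varepsilon(\bar c):=\sum_j\overline{D_jc}\,U^j$, where the classes are taken in the size of $\bar c$. This is well defined because $|D_jc|\lesssim|c|$ for $j\in\mathbb N$, and it describes the reduction of $f^\natural$.

Modulo $U$, the map $\varepsilon$ is evaluation at $\bar u$, which maps $\wt E[U]$ onto $\wt{E'}$. Further, $\pi=(U^r-\bar b)h_1(U^r)$ with $h_1(\bar b)\ne0$, and $\varepsilon(U^r-\bar b)=-\bar bU$. So $\varepsilon(\pi)$ has order one, which proves (iii).
\end{proof}

For an element of infinite degree this step can be repeated indefinitely.

\begin{Proposition}\label{prop:chain}
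Let $L=E\{x\}\subseteq M$, where $x$ has infinite degree over the analytic field $E$. For $j\in\mathbb N$ there are internal deformed finite extensions $E_j$ of $\us E$ and elements $u_j$ with the following properties.
\begin{enumerate}
\item[(i)] $\us L=E_j\{u_j\}$. The value $|u_j|$ is limited and not infinitesimal, and $\bar u_j$ is algebraic of degree at least two over $\wt{E_j}$.
\item[(ii)] $|u_{j+1}|\ll1$, and there are $R_{j+1}\approx1$ and a homomorphism
\[
\natural:\Ta{E_j}{|u_j|}\longrightarrow\Ta{E_{j+1}}{R_{j+1}}
\]
which satisfy the conclusions of Proposition \ref{prop:absorb} with $u=u_j$ and $u'=u_{j+1}$.
\item[(iii)] Every $h\in E(x)$ is represented, for all large $j$, by a series $h_{(j)}\in\Ta{E_j}{R_j}$ with $h_{(j)}(u_j)=h$ and $|h_{(j)}|_{R_j}=|h|$. For large $j$, these series satisfy any given polynomial relation over $k$ which holds among the elements they represent.
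\end{enumerate}
\end{Proposition}

\begin{proof}
Put $E_0:=\us E$ and $u_0:=x-c_0$, where $c_0\in\us E$ satisfies $|x-c_0|\approx\dist(x,E)$.

Suppose that (i) holds for $j$. Apply Proposition \ref{prop:absorb} to $E_j$ and $u_j$, and put $E_{j+1}:=E'$. Choose $c\in E'$ with $|u'-c|\lesssim\dist(u',E')$ and put $u_{j+1}:=u'-c$. We compose $\natural$ with the substitution $U\mapsto U+c$. Since $|c|\ll1$, this substitution changes neither norms nor reductions at $R$. So (ii) holds.

We verify (i) at any stage $j$ which has been reached. The extension $\wt{E_j}|\wt E$ is finite. By Lemma \ref{lem:minimalfield} there is a polynomial $f\in\us E[X]$, of ordinary degree and with limited coefficients, such that $f(x)$ has a class which is algebraic over $\wt{E_j}$ but does not lie in it.

Carry $f(U+c_0)$ to stage $j$ by the maps $\natural$. We get a series $f_{(j)}$ of limited norm with $f_{(j)}(u_j)=f(x)$. If $u_j$ were infinitesimal, then $f(x)$ would have the same class as $f_{(j)}(0)\in E_j$. So $u_j$ is not infinitesimal, and $f_{(j)}$ has a degree at $|u_j|$ by Lemma \ref{lem:shrink}(i).

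If $\bar u_j$ were transcendental over $\wt{E_j}$, then the class of $f(x)$ would be $\bar f_{(j)}(\bar u_j)$. This element is transcendental or lies in $\wt{E_j}$, a contradiction. Finally, $\bar u_j\notin\wt{E_j}$ because $|u_j|\approx\dist(u_j,E_j)$. This proves (i).

For (iii), take a nonzero $f\in E[X]$. Suppose that $f_{(j)}$ has degree $d$ at $|u_j|$. The minimal polynomial of $\bar u_j$ divides $\bar f_{(j)}$ at most $d/2$ times. By Proposition \ref{prop:absorb}(iii) and Lemma \ref{lem:shrink}(ii), $f_{(j+1)}$ has degree at most $d/2$ at $|u_{j+1}|$.

So eventually $f_{(j)}$ has degree zero at $|u_j|$. It is then a unit of norm $|f(x)|$. We represent a rational function by the corresponding quotient and carry it to the later stages. Its norm cannot increase, and it cannot drop below the absolute value at $u_j$. Relations are preserved because all maps involved are $k$-algebra homomorphisms.
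\end{proof}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:tower}}\label{sec:main}

\begin{Proposition}\label{prop:drop}
Let $L=E\{x\}$, where $x$ has infinite degree over $E$. Let $M|L$ be a minimal extension of degree $q$ which is not tame. Then there are a deformed finite extension $E'\subseteq M$ of $E$ and an element $v\in M$ such that $[M:E'\{v\}]<q$.
\end{Proposition}

\begin{proof}
By transfer, it suffices to find an internal pair $(E',v)$ in $\us M$.

\smallskip\noindent\emph{Step 1: the equation.}
By Lemma \ref{lem:pop}, $M=L(y)$, where $y$ has minimal polynomial $P(Z)-g$ and
\[
P(Z)=Z^q+\sum_ia_iZ^i .
\]
Here $i$ runs through the powers of $p$ less than $q$.

We may assume that $g$ and all $a_i$ lie in $E(x)$. In the separable case this follows from Krasner's Lemma. In the inseparable case $P=Z^p$, and Corollary \ref{cor:move} gives an automorphism $\alpha$ of $L$ with $\alpha(g)\in E(x)$. We then replace $(E,x)$ by $(\alpha^{-1}E,\alpha^{-1}x)$.

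Put $\tau:=\dist(y,L)^q>0$. All conjugates of $y$ have the same distance from a given element of $L$. So the roots of $P$, being differences of conjugates of $y$, have absolute value at most $\tau^{1/q}$. Therefore
\begin{equation}\label{eq:sizes}
|a_i|\le\tau^{1-i/q},\qquad|y|^q=|g|\ge\tau .
\end{equation}
We shall repeatedly replace $(y,g)$ by $(y-z,g-P(z))$ with $z\in\us L$. This preserves $P$, $\tau$ and \eqref{eq:sizes}.

Take the sequence of Proposition \ref{prop:chain}. Choose $j$ so large that $g$ and the $a_i$ are represented by series at stage $j$ and at all later stages. From now on $g$ and $a_i$ denote these series, and we write $P(Z;U)$ when we wish to display the variable $U$. Thus $P(y;u_j)=g(u_j)$. At each of these stages,
\begin{equation}\label{eq:coeff}
|a_i|_{R_j}\le\tau^{1-i/q},\qquad|a_i-a_i(0)|_{|u_j|}\ll\tau^{1-i/q}.
\end{equation}

\smallskip\noindent\emph{Step 2: a sufficient condition.}
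We claim that the proposition holds if, at some stage and for some real $s\ge\tau$,
\begin{equation}\label{eq:constant}
|y|^q\approx s,\qquad\bar y\notin\wt{E_j},\qquad|g-g(0)|_{|u_j|}\ll s .
\end{equation}

Write $P(Z;U)-g(U)=\sum_lf_l(Z)U^l$. By \eqref{eq:sizes}--\eqref{eq:constant}, we have $|f_0|_{|y|}\approx s$, the reduction $\bar f_0$ is monic of degree $q$, and $\max_{l\ge1}|f_l|_{|y|}|u_j|^l\ll s$. So $\bar y$ is a root of $\bar f_0$. Its minimal polynomial has degree at least two, hence divides $\bar f_0$ at most $q/2$ times.

Apply Proposition \ref{prop:absorb} to $E_j$ and $y$. We obtain $E'$, $y'$ and $R$. The series $\sum_lu_j^lf_l^\natural$ has coefficients in $E'\{u_j\}$ and vanishes at $y'$. Its norm at $R$ is $\lesssim s$, and its reduction $\varepsilon(\bar f_0)$ has order at most $q/2$. By Lemma \ref{lem:shrink}(ii) it has degree at most $q/2$ at any real radius strictly between $|y'|$ and $1$.

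Since $\us M=E'\{u_j,y'\}$, we get $[\us M:E'\{u_j\}]\le q/2$. This proves the claim.

\smallskip\noindent\emph{Step 3: normalization at stage $j$.}
By Lemma \ref{lem:nodefect} there is an $E_j^q$-linear projection $\Lambda:E_j\to E_j^q$ of norm $C\approx1$. Extend it to series by
\[
\Lambda\Bigl(\sum_l f_lU^l\Bigr):=\sum_{q\mid l}\Lambda(f_l)U^l .
\]
This is a projection onto the $q$-th powers, of norm at most $C$ at every radius.

Starting from $g_0:=g$, define series $\psi_n$ and $g_{n+1}$ by
\[
\psi_n^q:=\Lambda g_n,\qquad g_{n+1}:=\psi_n^q-P(\psi_n).
\]
If $|g_n|_{R_j}\le\tau A$ with $A\ge1$, then $|g_{n+1}|_{R_j}\le C\tau A^{1/p}$ by \eqref{eq:coeff}. Choose a limited $A\ge1$ with $|g|_{R_j}\le\tau A$. By internal induction,
\begin{equation}\label{eq:contract}
|g_n|_{R_j}\le C^2\tau A^{1/p^n}.
\end{equation}
For an infinite $N\in\us{\mathbb N}$ and $\psi:=\sum_{n<N}\psi_n$, we have
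\[
g-P(\psi)=r+g_N,\qquad\text{where }r:=\sum_{n<N}(g_n-\Lambda g_n).
\]
Replace $y$ by $y-\psi(u_j)$ and $g$ by $g-P(\psi)$. Then
\begin{equation}\label{eq:normal}
\Lambda r=0,\qquad|g-r|_{R_j}\lesssim\tau ,
\end{equation}
and $|r|_{R_j}$ is limited.

We record one more consequence of \eqref{eq:contract}. Suppose that before the normalization $|g|_{R_j}\lesssim s$ for a real $s>\tau$. Then $\max_{n\ge1}|g_n|_{R_j}\ll s$. So $|r|_{R_j}\lesssim s$, and the reductions in size $s$ of $r$ and of the old $g$ differ by a $q$-th power.

\smallskip\noindent\emph{Step 4: descent.}
Normalize at stage $j$ and put $s:=\st|r|_{|u_j|}$.

Assume first that $s\le\tau$. Then $|g|_{|u_j|}\lesssim\tau$, and so $|g^\natural|_{R_{j+1}}\lesssim\tau$. Hence $|g^\natural-g^\natural(0)|_{|u_{j+1}|}\ll\tau$. Further, $|y|^q\approx\tau=\dist(y,\us L)^q$, which shows that $\bar y\notin\wt L$. So \eqref{eq:constant} holds at stage $j+1$ with $\tau$ in place of $s$.

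Now assume that $s>\tau$. By Lemma \ref{lem:shrink}(i) and \eqref{eq:normal}, the series $g$ and $r$ have the same degree $d$ at $|u_j|$ and the same reduction $\bar r$. This reduction is not a $q$-th power. Otherwise $|\phi^q-r|_{|u_j|}\ll s$ for some polynomial $\phi$, and applying $\Lambda$ would give $|\phi^q|_{|u_j|}\ll s$, which is absurd. There are three cases.

\smallskip
\emph{The case $d=0$.} Here $|y|^q\approx s$. Since $s>\tau$, the lower terms of $P(y;u_j)$ are $\ll s$, so $\bar y^q=\bar r$. Hence $\bar y\notin\wt{E_j}$, and \eqref{eq:constant} holds.

\smallskip
\emph{The case $0<d<q$.} We have $|y|^q\lesssim s$. By \eqref{eq:coeff}, the series $P(y;U)-g(U)$, whose coefficients lie in $E_j\{y\}$, has degree $d$ at $|u_j|$. It vanishes at $u_j$. Thus $[\us M:E_j\{y\}]\le d<q$, as required.

\smallskip
\emph{The case $d\ge q$.} Put $e:=q\lfloor d/q\rfloor$ and let $\pi$ be the minimal polynomial of $\bar u_j$. We claim that $\varepsilon(\bar r)$ is not a $q$-th power modulo $U^e$.

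Otherwise $\bar r=\phi^q+\pi^ew$ with $\phi,w\in\wt{E_j}[U]$, by Proposition \ref{prop:absorb}(iii). The ring $\wt{E_j}[U]$ is free over its subring of $q$-th powers. A basis consists of the products $cU^l$, where $0\le l<q$ and $c$ runs through a basis of $\wt{E_j}|\wt{E_j}{}^q$ containing $1$.

As $\bar r$ is not a $q$-th power, it has a nonzero coordinate at some basis element other than $1$. This coordinate is a polynomial in $U^q$ of degree at most $d$, hence at most $e$. It is also divisible by $\pi^e$, because $\pi^e$ is a $q$-th power. But $\deg\pi^e\ge2e>e$. This contradiction proves the claim.

We pass to stage $j+1$ and normalize $g^\natural$. By the claim and the last paragraph of Step 3, the reduction in size $s$ of the new $r$ has a nonzero term of degree less than $e$. By Lemma \ref{lem:shrink}(ii), the new $r$ has degree less than $e\le d$ at $|u_{j+1}|$.

We now repeat Step 4. The degree drops each time the third case occurs, so after finitely many repetitions we reach one of the cases already settled.
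\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Corollary \ref{cor:persist}, all generators which occur below automatically have infinite degree. We use induction on the degree of $M$ over $L:=E\{x\}$, for all $E$ and $x$ simultaneously. Degree one is trivial.

If $M|L$ has a proper intermediate field, we apply the induction hypothesis twice. So let $M|L$ be minimal. If it is not tame, we apply the induction hypothesis to the extension $M|E'\{v\}$ given by Proposition \ref{prop:drop}.

If $M|L$ is tame, then $\gr M|\gr L$ is a nontrivial separable extension. Take $z\in\gr M\setminus\gr L$. It is algebraic over $\gr E$, so $z^{p^e}$ is separable over $\gr E$ for some $e$. Also $z^{p^e}\notin\gr L$, because $z$ is separable over $\gr L$. By Hensel's Lemma, $z^{p^e}$ is the class of an element $b\in M$ which is algebraic over $E$. Then $b\notin L$, and minimality gives $M=L(b)=E(b)\{x\}$.
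\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We use induction on $n$. For $n=0$ take $K'=M$.

For $n>0$, apply Theorem \ref{thm:one} to $E:=K\{x_1,\dots,x_{n-1}\}$ and $x_n$. We get $M=E'\{u_n\}$, where $E'$ is finite over
\[
\iota E=(\iota K)\{\iota x_1,\dots,\iota x_{n-1}\}.
\]
Since $\iota$ is an isometry, the induction hypothesis applies to $E'$. A deformed finite extension of $\iota K$ is also one of $K$, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ff}}\label{sec:ff}

\begin{Lemma}\label{lem:algebraize}
Let $F_0\supseteq k$ be a valued field whose completion is analytic. Let $K'$ be a finite extension of $\wh{F_0}$ in which $k$ is rigid. Then $K'$ is isometrically $k$-isomorphic to the completion of a finite extension of $F_0$.
\end{Lemma}

\begin{proof}
It suffices to treat a separable extension and an extension generated by $g^{1/p}$. The first case is Krasner's Lemma. In the second, Corollary \ref{cor:move} gives a $k$-automorphism of $\wh{F_0}$ which moves $g$ into $F_0$.
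\end{proof}

For the rest of this section, $k$ is trivially valued and all residue fields are separable over $k$. All valued fields under consideration are then separable over $k$. We write $\mathcal O_L$ for the valuation ring of $L$.

The ring $\mathcal O_L$ is ind-smooth over $k$ if and only if, for every finite tuple $y$ in $\mathcal O_L$, the inclusion $k[y]\to\mathcal O_L$ factors through a smooth $k$-algebra. Let $I\subset k[Y]$ be the ideal of relations of $y$. By generic smoothness there are, after reordering the variables, $f_1,\dots,f_c\in I$ and $\delta_1\in k[Y]$ such that
\[
\delta_1I\subseteq(f_1,\dots,f_c)\quad\text{and}\quad\delta(y)\neq0,
\]
where $\delta:=\delta_1\det J$ and $J:=(\partial f_i/\partial Y_l)_{i,l\le c}$. The next lemma is the familiar Newton substitution; compare \cite{El}.

\begin{Lemma}\label{lem:newton}
Let $A$ be an ind-smooth $k$-algebra with a $k$-homomorphism $\alpha:A\to\mathcal O_L$. Let $a$ be a tuple in $A$ such that $|\alpha(a_l)-y_l|<|\delta(y)|^2$ for all $l$ and $f_i(a)\in\delta(a)^2A$ for all $i$. Then $k[y]\to\mathcal O_L$ factors through a smooth $k$-algebra.
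\end{Lemma}

\begin{proof}
Put $d:=\delta(a)$, so that $|\alpha(d)|=|\delta(y)|$. Substitute $Y=a+(dZ',d^2Z'')$, where $Z'$ has $c$ entries. Let $J^*$ be $\delta_1(a)$ times the adjugate of $J(a)$. Taylor expansion gives
\[
J^*f(Y)=d^2\bigl(Z'+G(Z',Z'')\bigr),
\]
where $G$ has coefficients in $A$ and $\partial G/\partial Z'$ vanishes at the origin.

The point $y$ corresponds to values of $Z'$ and $Z''$ in the maximal ideal of $\mathcal O_L$. These values extend $\alpha$ to $A[Z',Z'']/(Z'+G)$. Let $A'$ be the localization of this ring at the preimage of the maximal ideal. By the Jacobian criterion, $A'$ is a localization of a smooth $A$-algebra. So it is local and ind-smooth over $k$, and hence a domain.

The elements $d$ and $\delta_1(Y)$ are nonzero in $A'$, since their images in $\mathcal O_L$ are nonzero. Hence $f$, and then all of $I$, vanishes in $A'$. Thus $k[y]\to\mathcal O_L$ factors through $A'$, and therefore through a smooth algebra.
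\end{proof}

\begin{Corollary}\label{cor:completion}
If $\mathcal O_L$ is ind-smooth over $k$, then so is $\mathcal O_{\wh L}$. The converse holds if $L$ is henselian.
\end{Corollary}

\begin{proof}
For the first assertion take $A=\mathcal O_L$ and let $a$ be close to $y$.

For the second, factor $k[y]\to\mathcal O_{\wh L}$ through a smooth algebra $A$, and let $a$ be the image of $y$ in $A$. Using \'etale coordinates and Hensel's Lemma, approximate $A\to\mathcal O_{\wh L}$ by a homomorphism $\alpha:A\to\mathcal O_L$. Then apply Lemma \ref{lem:newton}.
\end{proof}

\begin{Lemma}\label{lem:smoothstep}
Let $L=E\{x\}$, where $x$ has infinite degree over $E$. Assume that $\mathcal O_{E'}$ is ind-smooth over $k$ for every deformed finite extension $E'\subseteq L$ of $E$. Then $\mathcal O_L$ is ind-smooth over $k$.
\end{Lemma}

\begin{proof}
Assume first that $E$ is discretely valued. By resolution of excellent surfaces \cite{Li}, every finite subset of $\mathcal O_{E(x)}$ lies in a regular local $k$-algebra dominated by $\mathcal O_{E(x)}$. This ring has separable residue field over $k$, so it is geometrically regular. By Popescu's theorem \cite{Po} it is ind-smooth. Now apply Corollary \ref{cor:completion}.

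Assume next that the value group of $E$ is dense. Take $y$, $f_i$ and $\delta$ as above. Choose a tuple $h$ in $\mathcal O_{E(x)}$ so close to $y$ that all $|h_l-y_l|$ and $|f_i(h)|$ are less than $|\delta(y)|^2$.

Apply Proposition \ref{prop:chain}(iii) to the elements $h_l$, $f_i(h)$ and $\delta(h)$. For large $j$, choose $c\in E$ with $|u_j|\le|c|<1$ and rescale $U$ by $c$. By transfer we obtain an ordinary deformed finite extension $E'$, an element $u\in\mathcal O_L$ and a tuple $a$ of series in $\Ta{E'}1$ such that $a(u)=h$ and
\[
|a_l|_1\le1,\qquad|f_i(a)|_1<|\delta(y)|^2,\qquad|\delta(a)-d_0|_1<|d_0|=|\delta(y)|
\]
for some $d_0\in E'$.

Truncate the series $a_l$ at a high degree. The displayed inequalities persist, and $|a_l(u)-y_l|<|\delta(y)|^2$ still holds. Lemma \ref{lem:newton} now applies to $A:=\mathcal O_{E'}[U][(\delta(a)/d_0)^{-1}]$, with $U\mapsto u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
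We use the following known result. Let $F_1|k$ be a valued function field with separable residue field extension, which is Abhyankar or has transcendence degree at most three. Then every finite subset of $\mathcal O_{F_1}$ lies in the local ring of a smooth centre on some model of $F_1$. In the first case this is the main theorem of \cite{KK1}. In the second it follows from \cite{CP}, because a regular point with separable residue field is smooth.

In particular, $\mathcal O_{F_1}$ is ind-smooth. Taking \'etale coordinates $z$ at such a centre, we also see that $F_1$ lies in the absolute inertia field of $k(z)$.

\smallskip
(i) By Theorem \ref{thm:tower} we have $\wh F=K'\{u_1,\dots,u_n\}$, where $K'$ is a deformed finite extension of $\wh{F_0}$. By Lemma \ref{lem:algebraize}, $K'$ is $k$-isomorphic to $\wh{F_1}$ for a finite extension $F_1|F_0$. So $K'$ is unramified over $k\{z\}$ for a tuple $z$ of length $d-n$. Hence $\wh F$ is unramified over $k\{y\}$, where $y:=(z,u)$.

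The set $T\cup y$ generates $\wh F$ over $\wh F^p$. If $\wh F|F$ is separable, then $\wh F$ has $p$-degree at least $|T|+d$, so $T\cup y$ is a $p$-basis. Applying Corollary \ref{cor:move} to one entry after another, we move $y$ into $F$ by a $k$-automorphism of $\wh F$.

Then $y$ is a separating transcendence basis of $F|k$, and $F|k(y)$ is unramified after completion. In rank one, the henselization and the completion have the same finite separable extensions. Thus $F^h|k(y)^h$ is unramified.

\smallskip
(ii) We show by induction on $n$ that $\mathcal O_M$ is ind-smooth for every finite extension $M$ of $\wh{F_0}\{x_1,\dots,x_n\}$ whose residue field is separable over $k$. For $n=0$ this follows from Lemma \ref{lem:algebraize}, the known result above and Corollary \ref{cor:completion}.

For $n>0$, write $M=E\{u\}$ by Theorem \ref{thm:one}. Every deformed finite extension of $E$ in $M$ is $k$-isomorphic to a finite extension of $\wh{F_0}\{x_1,\dots,x_{n-1}\}$. So the induction hypothesis and Lemma \ref{lem:smoothstep} apply.

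Taking $M=\wh F$ and using Corollary \ref{cor:completion}, we obtain (ii).

\smallskip
(iii) Let $B\subseteq\mathcal O_F$ be a finitely generated $k$-algebra and let $0\ne b\in B$. By (ii), the inclusion $B\to\mathcal O_{F^h}$ factors through a smooth domain $A$, in which $b\neq0$. The residue map gives a $k$-point of $A$. Since $k$ is large, the $k$-points of $A$ are dense, so $B[1/b]$ has a $k$-point. Every finitely generated $k$-subalgebra of $F$ lies in some such $B[1/b]$.
\end{proof}

\section{Other results}\label{sec:other}

\begin{Corollary}\label{cor:minimal}
Fix a field $k$ of characteristic $p$ and finite $p$-degree. Consider the function fields over $k$ with a rank one valuation which is trivial on $k$ and has separable residue field extension. Suppose that $F$ has minimal transcendence degree among those for which statement (i) or (ii) of Theorem \ref{thm:ff} fails. Then every member of every transcendence basis of $F|k$ has finite degree over the field generated by the other members.
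\end{Corollary}

\begin{proof}
Otherwise $F$ is finite over $F_0(x)$, with $x$ of infinite degree over $F_0$. The field $F_0$ is nontrivially valued, because $F|F_0$ is valuation algebraic. The proof of Theorem \ref{thm:ff} uses only that (i) and (ii) hold for the finite extensions of $F_0$ with separable residue field over $k$. This is true by minimality.
\end{proof}

The second consequence is a henselian rationality theorem in arbitrary transcendence degree.

\begin{Corollary}\label{cor:hr}
Let $K$ be an algebraically closed analytic field. Let $F|K$ be an immediate function field with a transcendence basis $x_0,\dots,x_n$ such that $x_i$ has infinite degree over $K(x_0,\dots,x_{i-1})$ for $i\ge1$. Then $\wh F=K\{u_0,\dots,u_n\}$ for some $u_i$. If $\wh F|F$ is separable, then the $u_i$ can be chosen in $F$, and $F^h=K(u_0,\dots,u_n)^h$.
\end{Corollary}

\begin{proof}
The field $K$ is perfect, hence rigid. Theorem \ref{thm:tower}, applied over $K\{x_0\}$, gives $\wh F=K'\{u_1,\dots,u_n\}$. By Lemma \ref{lem:algebraize}, $K'$ is $K$-isomorphic to the completion of an immediate function field in one variable over $K$. Such a function field is henselian rational by \cite{K3}, so $K'=K\{u_0\}$. The last assertion follows as in the proof of Theorem \ref{thm:ff}(i).
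\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}
This example shows a single deformation step. Let $K=\mathbb F_p((t))$ and $a=t^{1/p}$. Give $K(x)$ the Gauss valuation of a disc with centre $a$ and radius less than $|a|$. Its minimal field $K(a)$ is purely inseparable over $K$, so its implicit constant field is $K$; see \cite{D1}.

However, $t\mapsto x^p$ defines a deformation $\iota$ of $K$. The field $K':=\mathbb F_p((x))\subseteq K\{x\}$ is a deformed finite extension of $K$, and $K'|\iota K$ is isomorphic to $K(a)|K$. We have $K\{x\}=K'\{t/x^p-1\}$.
\end{Example}

\begin{Example}
Let $k$ be algebraically closed of characteristic $p$, and let $\ell_1,\dots,\ell_n$ be distinct primes different from $p$. In the Hahn field $k((t^{\mathbb Q}))$ put
\[
x_j:=\sum_{i\ge1}t^{\,1-\ell_j^{-i}} .
\]
The field $K_{j-1}:=k(t,x_1,\dots,x_{j-1})$ lies in the Hahn field $H$ with exponents in $\mathbb Z[1/(\ell_1\cdots\ell_{j-1})]$. The $i$-th partial sum of $x_j$ has degree $\ell_j^i$ over $k(t)$ and over $H$. Its conjugates are at distance at least $|t|^{1-\ell_j^{-i}}$ from it.

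By Krasner's Lemma, every algebraic element which is closer than this to $x_j$ has degree at least $\ell_j^i$. So $x_j$ has infinite degree over $K_{j-1}$.

The field $K_n$ is far from defectless: $K_n^{1/p}|K_n$ has degree $p^{n+1}$, ramification index $p$ and trivial residue extension. Theorem \ref{thm:ff} nevertheless applies to every finite extension of $K_n$.
\end{Example}

\begin{Example}
By \cite[Theorem 1.3]{K1}, the henselization of any countably generated separable-algebraic extension of a nontrivially valued field is the implicit constant field of some valuation on $K(x)$. Start from $k(t)$ with $k$ perfect. At each of $n$ steps, prescribe an implicit constant field which is infinite over the henselization of the preceding field, for instance a wildly ramified tower of Artin--Schreier extensions.

By \cite[Theorem 1.1]{D1} each step is valuation algebraic, and by Remark \ref{rem:criteria} it has infinite degree. Theorem \ref{thm:ff} therefore applies to all finite extensions of the resulting field.
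\end{Example}

\end{document}
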